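# Learning random free-fermion distributions from a single measurement basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider learning the output distribution of a random matchgate circuit on $N$ modes from occupation numbers alone. The problem is hard in the worst case, and Nietner (2023) asked whether it is also hard on average. We show that it is not. For brickwork circuits of any depth at least $C\log(N/\varepsilon)$, and for Haar-random Gaussian states, $O(N^2)$ moments of bounded order and inverse polynomial accuracy suffice to learn the distribution within total variation distance $\varepsilon$ in polynomial time. Our estimator recovers the state itself, up to phase rotations and complex conjugation, even when the outcomes are flipped with unknown probabilities that vary between modes. It estimates the covariance matrix piece by piece up to unknown multiplicative factors, joins the pieces by resolving signs, and removes the factors using the purity of the state.

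**Keywords:** average-case complexity, matchgate circuits, multiplicative distortion, Pfaffian point processes, sign recovery, statistical queries.

## 1. Introduction

We consider learning the distribution obtained by measuring the occupation numbers of a fermionic Gaussian state. These are the output distributions of nearest-neighbour matchgate circuits. Their moments are Pfaffians of a covariance matrix $\Gamma$, and given $\Gamma$ they can be evaluated and sampled in polynomial time (Terhal and DiVincenzo, 2002; Bravyi, 2005).

Several efficient estimators of $\Gamma$ are available when the measurement basis can be varied; see Aaronson and Grewal (2023), O'Gorman (2022), Bittel et al. (2025) and Christensen and Zhao (2026). Aaronson and Grewal asked what can be learned from the occupation basis alone. Nietner (2023) showed that, in the worst case, no efficient statistical query algorithm exists at depth $\omega(\log N)$. He also showed that learning an evaluator from samples is as hard as learning parities with noise at polynomial depth. He left open whether the statistical query lower bound holds on average, as it does for brickwork circuits of general two-qubit gates at every superlogarithmic depth (Nietner et al., 2023). The closest positive results concern determinants. Urschel et al. (2017) learn real determinantal processes under conditions on the entries and cycles of the kernel, and Aravind et al. (2026) reconstruct a matrix from exact principal minors. To our knowledge, no efficient learner was known for random matchgate distributions, even under Haar measure.

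In this work we answer Nietner's question in the negative, at every superlogarithmic depth. Our strategy resembles that of Delaigle, Hall and Zhou (2016), who studied regression under multiplicative distortion. They estimate a multiple of the absolute value of the distortion on separate intervals, give the intervals compatible signs, discard the regions where the estimate is too small, and fix the remaining factor by a normalization. Here the absolute value is replaced by the determinant of a $2\times2$ block, the unknown factors are matrices, and the normalization is the orthogonality of $\Gamma$. Two new ingredients are needed: a proof that bounded sets of modes are generically identifiable, and a small ball bound showing that a random circuit is quantitatively generic.

Section 2 describes the model and Section 3 the estimator. The theorems are stated in Section 4, and their scope is discussed in Section 5. Proofs are in Section 6.

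## 2. Model and data

Mode $u\in\{1,\ldots,N\}$ carries the coordinates $2u-1,2u$ of $\mathbb R^{2N}$. For a matrix $M$, we write $M_{uv}$ for its $2\times2$ blocks and $M_T$ for its principal submatrix on a set $T$ of modes. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Let $j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $J=j\oplus\cdots\oplus j$.

A pure Gaussian state is described by a real antisymmetric orthogonal matrix $\Gamma$. By Wick's formula, the law $P_\Gamma$ of the outcome $X\in\{-1,1\}^N$ is determined by
$$E\prod_{u\in T}X_u=\pi_T(\Gamma)\equiv{\rm Pf}\,\Gamma_T .\tag{2.1}$$

Layer $t$ of a brickwork circuit groups the modes into *cells* $\{u,u+1\}$ with $u\equiv t\pmod2$. A mode left over at either end of the chain forms an *idle* cell. The matrix $O_t$ acts on each two-mode cell by an independent Haar element of $SO(4)$, and on idle cells by the identity. The state at depth $d$ is
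$$\Gamma=O\Gamma_0O^{\rm T},\qquad O=O_d\cdots O_1,\tag{2.2}$$
where $\Gamma_0=(\pm j)\oplus\cdots\oplus(\pm j)$ is a fixed, possibly unknown, input. By $d=\infty$ we mean that $O$ is Haar distributed on $SO(2N)$. We take $d$ to be known.

We observe independent copies of $\tilde X$, where $\tilde X_u=\xi_uX_u$. The $\xi_u\in\{-1,1\}$ are independent of each other and of $X$, with unknown means $\theta_u>0$. Nietner's problem is the case $\theta_u\equiv1$. If $\Theta=\bigoplus_u\theta_u^{1/2}I_2$, the moments of $\tilde X$ are the $\pi_T(\tilde\Gamma)$, where $\tilde\Gamma=\Theta\Gamma\Theta$.

Let $[\Gamma]$ be the set of matrices $(\det h_1)\,h\Gamma h^{\rm T}$, where $h=\bigoplus h_u$ and the $h_u\in O(2)$ have a common determinant. These transformations are generated by phase rotations of the modes and complex conjugation of the state. They preserve (2.1), so at most $[\Gamma]$ can be identified.

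## 3. Methodology

### 3.1. What the moments determine

Put $A=\Gamma J^{-1}$ and $\tilde A=\tilde\Gamma J^{-1}$, and use the same correspondence for other antisymmetric matrices. If $Y^\sharp={\rm tr}(Y)I-Y$ denotes the adjugate of a $2\times2$ matrix, antisymmetry of $\Gamma$ is equivalent to $A_{vu}=A_{uv}^\sharp$ for all $u,v$. Moreover,
$$A_{uu}=\pi_{\{u\}}I,\qquad \det A_{uv}=\pi_{\{u\}}\pi_{\{v\}}-\pi_{\{u,v\}}\quad(u\ne v).\tag{3.1}$$
Thus covariances reveal only the determinant of each block. Moments of every order are unchanged if $A$ is replaced by $gAg^{-1}$, where $g=\bigoplus g_u$ and the $g_u$ have a common determinant. Each mode therefore carries an unknown matrix factor, in addition to $\theta_u$. The class $[\Gamma]$ corresponds to orthogonal $g$.

### 3.2. Estimation on pieces

Let $s=28$, $L=\log(N/\varepsilon)$ and $R=K(dL)^{1/2}$, where $K$ is a large constant. For each $u$, let $S_u$ be an interval of $s$ modes containing $u$ and its neighbours. Choose three other modes $a,b,c\in S_u$, called the *companions* of $u$, and put
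$$H_{u1}(A)=A_{ua}A_{ab}A_{bu},\qquad H_{u2}(A)=A_{ua}A_{ac}A_{cu}.$$
For $u<v\le u+R$, let $S_{uv}\subseteq S_u\cup S_v$ be a set of $s$ modes containing $u$, $v-1$, $v$ and the companions of $u$ and $v$. We call the $S_u$ and $S_{uv}$ *pieces*.

For each piece $S$, estimate the moments of $\tilde X$ indexed by subsets of $S$, with tolerance $\zeta$. Let $\Gamma^S$ minimize the largest discrepancy from these estimates over a $\zeta$-net of the antisymmetric $2s\times2s$ matrices of norm at most one. Since $s$ is fixed, this search takes time $\zeta^{-O(1)}$. Let $A^S$ correspond to $\Gamma^S$.

### 3.3. Joining the pieces

For $S=S_{uv}$ and $w\in\{u,v\}$, let $\tau_w$ minimize
$$\sum_{i=1}^2\big\|\tau H_{wi}(A^S)-H_{wi}(A^{S_w})\tau\big\|_F^2$$
subject to $\|\tau\|_F=1$, and rescale it so that $|\det\tau_w|=1$. Put
$$B_{uv}=\tau_uA^S_{uv}\tau_v^{-1},\qquad B_{vu}=\tau_vA^S_{vu}\tau_u^{-1}.$$

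This pair of blocks has one undetermined sign. Leave it unchanged if $v=u+1$. Otherwise, proceeding in increasing order of $v-u$, choose it so that
$${\rm tr}(B_{u,v-1}B_{v-1,v}B_{vu})\quad\text{and}\quad{\rm tr}(A^S_{u,v-1}A^S_{v-1,v}A^S_{vu})\tag{3.2}$$
have the same sign. Let $B_{uu}$ be the estimate of $E\tilde X_u$ times $I$, and discard the remaining blocks by setting $B_{uv}=0$ for $|u-v|>R$.

Finally, put $e_1=1$ and $e_v=e_{v-1}\,{\rm sign}(\det B_{v-1,v}\det A^{S_{v-1,v}}_{v-1,v})$. Replace $B$ by $FBF$, where $F=\bigoplus_v{\rm diag}(1,e_v)$.

### 3.4. Removing the distortion

Let $(M,M')$ minimize $\|BMB^{\rm T}-M'\|_F$ over pairs of symmetric block diagonal matrices with $\|M\|_F^2+\|M'\|_F^2=1$, and choose its sign so that ${\rm tr}\,M\ge0$. Our estimator $\hat\Gamma$ is the orthogonal polar factor of the antisymmetric part of
$$(M')^{-1/2}BM^{1/2}J .$$

The minimizations in Sections 3.3 and 3.4 are least singular vector problems. It suffices to carry out all computations to inverse polynomial precision. If a step is undefined, we output $J$.

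## 4. Theoretical properties

We use the following conditions, where $C_0$ is a sufficiently large absolute constant.

- **(A1)** $N\ge C_0$ and $0<\varepsilon\le1/2$.
- **(A2)** $C_0\log(N/\varepsilon)\le d\le\infty$.
- **(A3)** $\varepsilon/N\le\theta_u\le1$ for all $u$.

**Theorem 4.1.** *There are absolute constants $C_0,C_1,K$ with the following property. Assume (A1)–(A3) and let $\zeta=(\varepsilon/N)^{C_1}$. With probability at least $1-\varepsilon$ over the circuit, for every collection of moment estimates with errors at most $\zeta$,*
$$\min_{\Gamma'\in[\Gamma]}\|\hat\Gamma-\Gamma'\|\le\varepsilon/N,\qquad d_{\rm TV}(P_{\hat\Gamma},P_\Gamma)\le\varepsilon .$$
*The estimator uses $O(N^2)$ moments, each of order at most $28$, and runs in time $(N/\varepsilon)^{O(1)}$.*

Each moment is one statistical query. Hence the theorem excludes any superpolynomial average-case lower bound at inverse polynomial tolerance, and $\hat\Gamma$ provides both an evaluator and a generator. By Hoeffding's inequality, $O(\zeta^{-2}L)$ samples supply all the moments with probability at least $1-\varepsilon$. The exponents do not depend on $d$.

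The proof rests on two further theorems. The first shows that a generic piece is stably determined by its moments.

**Theorem 4.2.** *There are a nonzero real polynomial $D$ and constants $\alpha\in(0,1]$ and $C$ with the following property. Let $\Gamma,\Gamma'$ be real antisymmetric $2s\times2s$ matrices of norm at most one, and suppose that $|D(\Gamma)|\ge\eta$, where $0<\eta\le1$.*

*(i) For all distinct $u,v,w$, and all choices of companions, each of*
$$\pi_{\{u\}},\qquad\det A_{uv},\qquad{\rm tr}(A_{uv}A_{vw}A_{wu}),\qquad\det[I,H_{u1},H_{u2},H_{u1}H_{u2}]$$
*is at least $\eta/C$ in absolute value. In the last expression the four matrices are viewed as vectors of $\mathbb R^4$.*

*(ii) If $\max_T|\pi_T(\Gamma)-\pi_T(\Gamma')|\le\zeta\le(\eta/C)^C$, there are real matrices $g_u$ with $|\det g_u|=1$ and $\|g_u\|\le(C/\eta)^C$ such that*
$$\max_{u,v}\|A'_{uv}-g_uA_{uv}g_v^{-1}\|\le(C/\eta)^C\zeta^\alpha .$$

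The second shows that a piece of a random circuit stays away from any given algebraic hypersurface. For a polynomial $f$, let $\|f\|$ be its largest coefficient in absolute value.

**Theorem 4.3.** *For each $K\ge1$ and integer $r\ge1$ there is a constant $C$ with the following property. Let $0<\varepsilon\le1/2$, $N\ge C$ and $CL\le d\le\infty$. If $S$ is a set of $s$ modes of diameter at most $K(dL)^{1/2}$, and $f$ is a polynomial of degree at most $r$, then*
$$P\{|f(\Gamma_S)|<(\varepsilon/N)^C\|f\|\}\le\varepsilon/(2N^2).$$

## 5. Extensions and limitations

Theorem 4.1 allows arbitrary errors of size $\zeta$ in the moments, so it also tolerates adversarial corruption of a fraction $\zeta/4$ of a sufficiently large sample. The proof also shows that $({\rm tr}\,M'_{uu}/{\rm tr}\,M_{uu})^{1/2}$ estimates $\theta_u$ with inverse polynomial accuracy.

Our exponents are large and we have not computed them, so the estimator is not proposed for numerical use. We do not treat depths below $C_0L$; Nietner's lower bounds concern depths $\omega(\log N)$. Nor do we settle the worst-case problem of Aaronson and Grewal (2023) for states with a fixed particle number.

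## 6. Proofs

Throughout, $c$ and $C$ denote positive constants that may change from line to line. Besides elementary dimension theory of complex varieties, we use two standard inequalities.

**(F1)** Let $f_1,f_2$ be continuous semialgebraic functions on a compact semialgebraic set, with $f_1=0$ wherever $f_2=0$. Then $|f_1|\le C|f_2|^\alpha$ for some $\alpha\in(0,1]$. This is Łojasiewicz's inequality (Bochnak, Coste and Roy, 1998, Corollary 2.6.7).

**(F2)** Let $f\not\equiv0$ be a polynomial of bounded degree in the entries of a bounded number of independent Haar elements of $SO(4)$. Then $P(|f|\le t\sup|f|)\le Ct^c$ for $t>0$, with constants depending only on the two bounds. This follows from the Remez inequality on cubes (Brudnyi and Ganzburg, 1973), after passing to Euler angles, whose density is bounded, and substituting tangents of half angles.

### 6.1. Proof of Theorem 4.2

Let $\mathcal A$ be the complex vector space of $s\times s$ block matrices satisfying $A_{vu}=A_{uv}^\sharp$. It contains the inverses of its invertible elements. On the space $M_2$ of complex $2\times2$ matrices, use the nondegenerate symmetric form $\langle Y,Y'\rangle={\rm tr}(Y^\sharp Y')$, for which $\langle Y,Y\rangle=2\det Y$.

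For $z\in\mathbb C^s$, put $Z=\bigoplus z_uI_2$ and
$$p(z)={\rm Pf}\{(A+Z)J\}=\sum_T\pi_T\prod_{u\notin T}z_u .$$
Then $p^2=\det(A+Z)$. Where $p(z)\ne0$, let $G=(A+Z)^{-1}$. Differentiating $\log p$ in one to four distinct variables shows that the $\pi_T$ determine
$$G_{uu},\qquad\det G_{uv},\qquad\langle G_{uv},G_{uw}G_{wv}\rangle,\tag{6.1}$$
and, for any four modes, the sum of the traces of $G$ around the three undirected cycles through them. This is the cycle expansion of Dyson (1970). Recovering a matrix from such derivatives is in the spirit of the work of Al Ahmadieh and Vinzant (2024) on ordinary principal minors.

*Step 1. A generic matrix has a point where several blocks vanish.* Let $U=\{1,2,3,4\}$, let $W$ consist of the other $24$ modes, and let $\mathcal A_0$ be the subspace where $G_{ab}=0$ for distinct $a,b\in U$. Each of the following conditions defines a nonempty Zariski open subset of $\mathcal A_0$:

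- (a) $G$ and all the $G_{1w}$, $w\in W$, are invertible.
- (b) For distinct $b,b'\in\{2,3,4\}$, the tensors $G_{1w}G_{wb}\otimes G_{1w}G_{wb'}$, $w\in W$, span $M_2\otimes M_2$.
- (c) For distinct $w,w'\in W$, the four matrices $G_{wa}G_{aw'}$, $a\in U$, span $M_2$.

The map $(G,z)\mapsto G^{-1}-Z$, from the invertible part of $\mathcal A_0$ times $\mathbb C^s$ to $\mathcal A$, has differential $-G^{-1}(\delta G+G\,\delta Z\,G)G^{-1}$. This is onto if the vectors $(G_{aw}G_{wb})_{a<b\in U}$, $w\in W$, span $M_2^6$.

To arrange that, assign one $w$ to each of the six pairs $a<b$ and each of four basis matrices. Take $G_{aw}=I$, take $G_{wb}$ to be the basis matrix, and let the other blocks between $w$ and $U$ vanish. Large diagonal blocks make $G$ invertible. The map is therefore dominant. Hence every $A$ in a dense open subset of $\mathcal A$ equals $G^{-1}-Z$ for some $z$ and some $G\in\mathcal A_0$ satisfying (a)–(c).

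*Step 2. Vanishing blocks can be recognized.* Let $\mathcal S_{uv}$ be the set of invertible $G\in\mathcal A$ with
$$G_{uv}\ne0,\qquad\det G_{uv}=0,\qquad\langle G_{uv},G_{uw}G_{wv}\rangle=0\quad\text{for all }w\ne u,v.$$
Given $G_{uv}\ne0$, the last $s-2$ equations are nontrivial and involve disjoint sets of variables. So $\mathcal S_{uv}$ has codimension at least $s-1$.

A small change in $z_u$, with $A$ fixed, replaces $G$ by $G-tG_{\cdot u}G_{u\cdot}$ for a small scalar $t$. This multiplies $G_{uv}$ and $G_{uw}$ by a nonzero scalar, and changes $G_{wv}$ by $-tG_{wu}G_{uv}$. Since $G_{uw}G_{wu}$ is scalar and $\langle G_{uv},G_{uv}\rangle=0$, membership of $\mathcal S_{uv}$ is preserved. The same holds for $z_v$.

Consequently, the fibres of $(G,z)\mapsto G^{-1}-Z$ on $\mathcal S_{uv}\times\mathbb C^s$ have dimension at least two at every point. The image has dimension at most $\dim\mathcal A-(s-1)+s-2<\dim\mathcal A$. Let $\mathcal B$ be the closure of the union of these images over $u\ne v$. It is a proper subvariety of $\mathcal A$.

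*Step 3. Uniqueness outside $\mathcal B$.* Take $A,G,z$ as in Step 1, and let $A'\notin\mathcal B$ have the same $\pi_T$ as $A$. Put $G'=(A'+Z)^{-1}$. By (6.1) and Step 2, $G'\in\mathcal A_0$. We show that $G$ and $G'$ are conjugate by block diagonal matrices with blocks in $SL_2(\mathbb C)$.

For distinct $a,b\in U$, two of the three cycles on $\{a,b,w,w'\}$ use the vanishing block. Therefore
$$\langle G_{aw}G_{wb},G_{aw'}G_{w'b}\rangle\quad\text{is the same for }G\text{ and }G'.\tag{6.2}$$
This also holds when $w=w'$, by the equality of determinants in (6.1).

Conjugate at each $w\in W$ so that $G_{1w}=G'_{1w}$ is a nonzero scalar matrix. By (b), the $G_{wb}$ span $M_2$ for each $b\in\{2,3,4\}$. So (6.2) with $a=1$ gives a linear isometry $\Lambda_b$ of $M_2$ with $G'_{wb}=\Lambda_b(G_{wb})$ for all $w$. Conjugating $G'$ at $b$, we may assume that $\Lambda_b(I)=I$. Then $\Lambda_b$ preserves traces and commutes with $\sharp$.

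Now apply (6.2) to distinct $b,b'\in\{2,3,4\}$. By (b), the resulting identity extends bilinearly to $M_2\otimes M_2$. Hence there is an isometry $\Lambda$ with
$$\Lambda_b(Y)^\sharp\Lambda_{b'}(Y')=\Lambda(Y^\sharp Y')\qquad\text{for all }Y,Y'.$$
Taking $Y=I$, and then $Y'=I$, gives $\Lambda_b=\Lambda_{b'}=\Lambda$. Thus $\Lambda$ is an algebra automorphism of $M_2$, and so is inner. Conjugating $G'$ by the same matrix at all modes, we obtain $G'_{aw}=G_{aw}$ for all $a\in U$ and $w\in W$.

By (6.1), $\langle G_{ww'}-G'_{ww'},G_{wa}G_{aw'}\rangle=0$ for all $a\in U$. Condition (c) gives $G'_{ww'}=G_{ww'}$, and the diagonal blocks agree by (6.1). This proves the conjugacy of $G$ and $G'$, and hence of $A$ and $A'$.

*Step 4. The whole fibre.* Let $\pi=(\pi_T)_T$, and let $n_0$ be the dimension of its image. Every component of a nonempty fibre of $\pi$ has dimension at least $\dim\mathcal A-n_0$. A generic fibre meets $\mathcal B$ in dimension at most $\dim\mathcal B-n_0$, if at all. So the points outside $\mathcal B$ are dense in a generic fibre.

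The existence of a nonzero block diagonal $g$ with $A'g=gA$ is a closed condition on $A'$. By Step 3, there is therefore a nonzero polynomial $D_0$ such that
$$D_0(\Gamma)\ne0,\quad\pi(\Gamma')=\pi(\Gamma)\quad\Longrightarrow\quad A'g=gA\ \text{ for some block diagonal }g\ne0.\tag{6.3}$$
For real $\Gamma$ and $\Gamma'$ we may take $g$ real, since it solves a real linear system. We may also take $D_0$ real, by replacing it with $|D_0|^2$.

*Step 5. Stability.* Let $D$ be the product of $D_0$ and all the polynomials in (i), each of which is nonzero. All factors are bounded on the unit ball, so (i) holds and $|D_0(\Gamma)|\ge\eta/C$.

Let $\delta$ be the minimum of $\|A'g-gA\|_F$ over real block diagonal $g$ with $\|g\|_F=1$. This is a continuous semialgebraic function of $(\Gamma,\Gamma')$. By (6.3) and (F1), $\delta\le C\zeta^\alpha/\eta$.

Take a minimizer $g$ and a mode $u$ with $\|g_u\|\ge c$. If $H$ is one of $I,H_{u1},H_{u2},H_{u1}H_{u2}$, and $H'$ is its counterpart for $A'$, then $\|H'g_u-g_uH\|\le C\delta$. Let $\sigma$ be the least singular value of $g_u$, attained at a unit vector $y$. Then $\|g_uHy\|\le C(\delta+\sigma)$ for these four matrices.

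By (i), every matrix of norm one is a combination of the four with coefficients at most $C/\eta$. Hence $c\le\|g_u\|\le C(\delta+\sigma)/\eta$, and so $|\det g_u|\ge c\eta$ when $\zeta\le(\eta/C)^C$.

Taking determinants in $A'_{uv}g_v=g_uA_{uv}+O(\delta)$, and using (3.1) and (i), gives $|\det g_v-\det g_u|\le C(\delta+\zeta)/\eta$ for all $v$. Dividing each $g_v$ by $|\det g_v|^{1/2}$ proves (ii). ∎

### 6.2. Proof of Theorem 4.3

Constants in this proof may depend on $K$ and $r$. Put $k=2s$, $d_1=\min\{d,\lceil(N/\varepsilon)^3\rceil\}$ and $p_0=\varepsilon/(6N^2)$, and fix a mode $x_0\in S$. Condition on the layers after the first $d_1$. When $d=\infty$, invariance lets us write $O$ as a Haar matrix times an independent circuit of depth $d_1$, and we condition on that Haar matrix.

Let $V$ consist of the $k$ rows, indexed by $S$, of the product on which we have conditioned. We multiply $V$ on the right by $O_{d_1},O_{d_1-1},\ldots$ in turn. For a set $I$ of $k$ coordinates, let $w(I)$ be the square of the corresponding minor of the current $V$. These weights sum to one, and are the squared coordinates of the exterior product of the rows of $V$. Initially they are supported within distance $K(d_1L)^{1/2}$ of $x_0$; when $d_1<d$, this is because $N^2\le d_1$.

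The *pattern* of $I$, for a given layer, records the number $n_b$ of its elements in each cell $b$, together with the actual elements in idle cells. A layer preserves the total weight of each pattern. Let $q(I)$ be the share of that total which falls on $I$ after the layer is applied. Haar measure is invariant under signed permutations in $SO(4)$. Hence, conditionally on the earlier steps,
$$Eq(I)\ \text{ is constant on each pattern.}\tag{6.4}$$

This random redistribution resembles the Beta random walk of Barraquand and Corwin (2017). We need only a negative moment, which we obtain from a moving potential.

*Step 1. Some weight stays near $x_0$.* Let $\beta_0$ be small and $m$ large, depending only on $k$. For $\tau\ge1$, put
$$\phi_\tau(y)=\begin{cases}my^2/(2\tau),&|y|\le\beta_0\tau/m,\\ \beta_0|y|-\beta_0^2\tau/(2m),&\text{otherwise.}\end{cases}$$
Then $\phi_\tau$ is convex, $|\phi'_\tau|\le\beta_0$ and $\partial_\tau\phi_\tau=-(\phi'_\tau)^2/(2m)$. The derivative $\phi'_\tau$ changes by $O(1/\tau)$ when $y$ or $\tau$ changes by one. For $\tau\ge2$, it follows that
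$$\phi_{\tau-1}(y\pm1)=\phi_\tau(y)\pm\phi'_\tau(y)+\phi'_\tau(y)^2/(2m)+O(1/\tau).\tag{6.5}$$

Let $y_b$ be the centre of cell $b$ minus $x_0$, idle cells having centres $1/2$ and $N+1/2$, and put $\beta_b=\phi'_\tau(y_b)$. Call a cell *full* if $n_b=4$. For a given pattern, the two *extreme* cells are the leftmost and rightmost occupied ones; they are distinct because $k>4$. Let $\kappa_1$ and $\kappa_2$ be the sums of $\beta_b^2$ over the extreme cells that are full and not full, respectively, and put $\kappa=\kappa_1+\kappa_2$. By convexity, $\beta_b^2\le\kappa$ for every occupied cell.

Using the cells of the layer about to be applied, define
$$\Psi_\tau(I)=\sum_bn_b\phi_\tau(y_b)+\kappa_1/12,\qquad\Phi_\tau=\sum_Iw(I)e^{-\Psi_\tau(I)} .$$
We decrease $\tau$ by one at each layer, and claim that
$$E(\Phi_{\tau-1}^{-1}\mid\text{earlier steps})\le e^{C/\tau}\Phi_\tau^{-1}.\tag{6.6}$$

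Fix a pattern. In passing to the cells of the next layer, an element in the right or left mode of a two-mode cell has its cell centre moved by $+1$ or $-1$. An element in an idle cell has it moved one unit inwards. Let $n_b^+$ and $n_b^-$ count the elements of $I$ in the right and left modes of $b$, and put
$$Y(I)=\sum_{b\text{ not idle}}\beta_b(n_b^+-n_b^-).$$
If an extreme cell is full, the extreme cell on that side in the next layer contains exactly two elements, and so is not full. In every case the new extreme centre is within one unit of the old one. By (6.5),
$$\Psi_{\tau-1}(I)-\Psi_\tau(I)\le Y(I)+\frac{k\kappa}{2m}+\frac{\kappa_2-\kappa_1}{12}-\sum_{b\text{ idle}}n_b|\beta_b|+\frac C\tau .\tag{6.7}$$

Next we compute moments of $Y$. By (6.4), and the variance formula for sampling without replacement from $(-1,-1,1,1)$,
$$E\sum_Iq(I)Y(I)=0,\qquad E\sum_Iq(I)Y(I)^2=\nu\equiv\frac13\sum_{b\text{ not idle}}\beta_b^2n_b(4-n_b).$$

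Let $\chi$ be the normalized component, in this pattern, of the exterior product before the layer is applied. Define a symmetric $4\times4$ matrix $\rho_b$ by $z^{\rm T}\rho_bz=\|\iota_z\chi\|^2$, where $\iota_z$ is interior multiplication by a vector $z$ supported in cell $b$. Then $0\preceq\rho_b\preceq I$ and ${\rm tr}\,\rho_b=n_b$. If $Q_b$ is the gate on $b$ and $\sigma={\rm diag}(-1,-1,1,1)$, then
$$\sum_Iq(I)Y(I)=\sum_{b\text{ not idle}}\beta_b\,{\rm tr}(\sigma Q_b^{\rm T}\rho_bQ_b).$$
The summands are independent and centred. Traceless symmetric matrices form an irreducible nine-dimensional representation of $SO(4)$. So the trace has variance
$$\tfrac19\|\sigma\|_F^2\,({\rm tr}\,\rho_b^2-n_b^2/4)\le n_b(4-n_b)/9 .$$
Thus $E\{\sum_Iq(I)Y(I)\}^2\le\nu/3$.

Since $|Y|\le k\kappa^{1/2}\le2k\beta_0$, Taylor expansion gives, for small $\beta_0$,
$$E\Big\{\sum_Iq(I)e^{-Y(I)}\Big\}^{-1}\le1-\frac\nu2+\frac\nu3+C_k\beta_0\kappa,$$
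where $C_k$ depends only on $k$. Also $\nu+\sum_{b\text{ idle}}n_b|\beta_b|\ge\kappa_2$. Combining these bounds with (6.7),
$$E\Big\{\sum_Iq(I)e^{\Psi_\tau(I)-\Psi_{\tau-1}(I)}\Big\}^{-1}\le\exp\Big\{\Big(C_k\beta_0+\frac k{2m}-\frac1{12}\Big)\kappa+\frac C\tau\Big\}.$$
Choose $\beta_0$ and $m$ so that the coefficient of $\kappa$ is negative. The ratio $\Phi_{\tau-1}/\Phi_\tau$ is a convex combination, over patterns, of the sums in braces on the left, with coefficients fixed by the earlier steps. Jensen's inequality now proves (6.6).

Run this process for $T_1\in[d_1/2,d_1]$ layers, from $\tau=T_1+1$ to $\tau=1$. Since $\phi_\tau(y)\le my^2/(2\tau)$, the initial value of $\Phi$ is at least $e^{-CL}$. By (6.6), $E\Phi_1^{-1}\le(T_1+1)^Ce^{CL}\le e^{C'L}$. So, except with probability $p_0$, we have $\Phi_1\ge e^{-C''L}$.

There are at most $(2N)^k$ sets $I$, and $\phi_1(y)\ge\beta_0|y|-C$. Hence some set $I_0$ satisfies
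$$w(I_0)\ge e^{-C_2L},\qquad\Delta(I_0)\le C_2L,\tag{6.8}$$
where $\Delta(I)$ is the sum, over the elements of $I$, of the distances from their modes to $x_0$. The constant $C_2$ does not depend on the choice of $T_1$.

*Step 2. Gathering the weight.* Use the next $T_2=\lceil2C_2L\rceil+2$ layers. At each one, let $I_{i+1}$ minimize $\Delta$ within the pattern of $I_i$, keeping $I_i$ if it is already a minimizer.

If $\Delta$ does not decrease in two consecutive layers, then every occupied mode other than $x_0$ has a doubly occupied neighbour on the side of $x_0$. The set then lies within distance $k$ of $x_0$ and does not change again. By (6.8), this happens within $T_2$ layers.

At each step the weight of the new set is at least $q(I_{i+1})$ times that of the old one. This share is a polynomial of bounded degree in at most $k$ gates, with mean at least $6^{-k}$ by (6.4). By (F2), $Eq(I_{i+1})^{-c}\le C$, conditionally on the earlier steps. Markov's inequality shows that, except with probability $p_0$, the product of the shares is at least $e^{-CL}$.

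Thus $V$ now has a $k\times k$ minor of absolute value at least $\eta_1=e^{-CL}$, supported within distance $k$ of $x_0$. Since $\|V\|=1$, the corresponding submatrix has least singular value at least $\eta_1$.

*Step 3. The first layers of the circuit.* Let $\mathcal W$ be an interval of $2k+1$ modes containing that minor. Every rotation of the coordinates of $\mathcal W$ is a product of boundedly many rotations in adjacent coordinate planes. So there is a constant $d_0$ such that each of them can be realized by $d_0$ layers of gates inside $\mathcal W$. Take $T_1=d_1-T_2-d_0$, which is at least $d_1/2$ when the constant in the theorem is large enough.

Condition on all remaining gates except those in the first $d_0$ layers that meet $\mathcal W$. Then $f(\Gamma_S)$ is a polynomial of bounded degree in boundedly many gates. To bound its supremum from below, set the gates that cross the boundary of $\mathcal W$ equal to the identity. Then
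$$\Gamma_S=\Gamma_*+V_{\mathcal W}\,\Omega\,V_{\mathcal W}^{\rm T},$$
where $\|\Gamma_*\|\le1$, the matrix $V_{\mathcal W}$ consists of the columns in $\mathcal W$, and $\Omega$ ranges over all antisymmetric orthogonal matrices on $\mathcal W$ with a given Pfaffian.

Write $V_{\mathcal W}=\Sigma U$, where $U$ has orthonormal rows and $\|\Sigma^{-1}\|\le1/\eta_1$. Any antisymmetric $k\times k$ matrix $Y$ with $\|Y\|\le1$ is a corner of the antisymmetric orthogonal matrix
$$\begin{pmatrix}Y&(I+Y^2)^{1/2}\\-(I+Y^2)^{1/2}&-Y\end{pmatrix}.$$
Adjoining blocks $\pm j$ gives a matrix of the required size and Pfaffian. Hence $U\Omega U^{\rm T}$ takes every such value $Y$, and $\Gamma_S$ ranges over a set containing the ball of radius $\eta_1^2$ about $\Gamma_*$.

By equivalence of norms on polynomials of degree at most $r$, we have $\sup|f(\Gamma_S)|\ge c\eta_1^{2r}\|f\|$. By (F2), $|f(\Gamma_S)|\ge e^{-CL}\|f\|$ except with probability $p_0$. The three exceptional probabilities sum to $\varepsilon/(2N^2)$. ∎

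### 6.3. Proof of Theorem 4.1

*Step 1. The good event.* Apply Theorem 4.3 to $f(\Gamma_S)=D(\Theta_S\Gamma_S\Theta_S)$. By (A3), $\|f\|\ge(\varepsilon/N)^{\deg D}\|D\|$. The pieces $S_u$ have diameter at most $(dL)^{1/2}$, the pieces $S_{uv}$ have diameter at most $2R$, and there are at most $N^2$ pieces. So, with probability at least $1-\varepsilon/2$,
$$|D(\tilde\Gamma_{S_u})|\ge(\varepsilon/N)^{a},\qquad|D(\tilde\Gamma_{S_{uv}})|\ge(\varepsilon/N)^{a(K)}\tag{6.9}$$
for all pieces. It is important that $a$ does not depend on $K$.

Next we bound the discarded blocks, of which there are none if $R\ge N$. By (6.4) with one row in place of $k$, the expected squared weights of a row of $O$ evolve over cell centres as a simple random walk reflected at the ends of the chain. By Hoeffding's inequality, the expected weight more than $R/2$ from its starting mode is at most $2e^{-K^2L/16}$.

Since $\Gamma_0$ is block diagonal, an entry of $\Gamma_{uv}$ with $|u-v|>R$ is bounded by the sum of the norms of these distant parts of its two rows. Markov's inequality gives, with probability at least $1-\varepsilon/2$,
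$$\Big(\sum_{|u-v|>R}\|\tilde A_{uv}\|_F^2\Big)^{1/2}\le CN\varepsilon^{-1/2}(\varepsilon/N)^{K^2/32}.\tag{6.10}$$

From now on we assume (6.9) and (6.10), and the argument is deterministic. We shall use the following consequence of Theorem 4.2(i). If $|D(\tilde\Gamma_{S_u})|\ge\eta$, every $2\times2$ matrix $Y$ satisfies
$$\min_{y\in\mathbb R}\|Y-yI\|\le(C/\eta)\max_{i=1,2}\|YH_{ui}(\tilde A)-H_{ui}(\tilde A)Y\|.\tag{6.11}$$
Indeed, the right side bounds the commutator of $Y$ with every matrix of norm one.

*Step 2. The joined estimator.* In this step, $\approx$ means equality up to $(N/\varepsilon)^{C(K)}\zeta^\alpha$, and $\zeta$ is a sufficiently large power of $\varepsilon/N$. The moments of $\Gamma^S$ are within $C\zeta$ of those of $\tilde\Gamma_S$. So Theorem 4.2 gives
$$A^S_{uv}\approx g^S_u\tilde A_{uv}(g^S_v)^{-1}.$$
Put $\gamma_u=g_u^{S_u}$. Then $|\det\gamma_u|=1$, and $\|\gamma_u\|=\|\gamma_u^{-1}\|\le(N/\varepsilon)^C$ with $C$ independent of $K$.

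In the minimization defining $\tau_w$, the normalized matrix $\gamma_w(g_w^S)^{-1}$ has residual $\approx0$, and hence so does the minimizer. Write the minimizer as $\gamma_wY(g_w^S)^{-1}$. Then $\|Y\|\ge(\varepsilon/N)^{C(K)}$, and $Y$ is approximately scalar by (6.11). After rescaling, $\tau_w\approx\pm\gamma_w(g_w^S)^{-1}$. Therefore
$$(B_{uv},B_{vu})\approx\pm\big(\gamma_u\tilde A_{uv}\gamma_v^{-1},\ \gamma_v\tilde A_{vu}\gamma_u^{-1}\big).$$

By changing the signs of $\gamma_2,\gamma_3,\ldots$ successively, we may assume that the sign is positive whenever $v=u+1$. The trace of $\tilde A$ around the triangle in (3.2) is at least $(\varepsilon/N)^{C(K)}$ in absolute value, by Theorem 4.2(i). Induction on $v-u$ shows that rule (3.2) makes all the other signs positive. These are exact choices of signs, so no error accumulates.

Similarly, $\det\tilde A_{v-1,v}$ is bounded away from zero, and so $e_v=\det\gamma_1\det\gamma_v$. After conjugation by $F$, we may therefore assume that all the $\gamma_u$ have the same determinant. With $\gamma=\bigoplus\gamma_u$, we obtain from (6.10)
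$$\delta\equiv\|\gamma^{-1}B\gamma-\tilde A\|\le(N/\varepsilon)^{C(K)}\zeta^\alpha+CN\varepsilon^{-1/2}(\varepsilon/N)^{K^2/32}.\tag{6.12}$$

*Step 3. Removing the factors.* In this step, $\approx$ means equality up to $(N/\varepsilon)^C\delta$, and $\delta$ is assumed to be at most a sufficiently large power of $\varepsilon/N$. We use only the first bound in (6.9), so these exponents do not depend on $K$.

Put $P=\gamma\Theta$ and $Q=\gamma\Theta^{-1}$, so that $B\approx PAQ^{-1}$. Since $A$ is orthogonal, the normalized pair $(QQ^{\rm T},PP^{\rm T})$ has residual $\approx0$ in Section 3.4. Hence
$$Y=Q^{-1}MQ^{-\rm T},\qquad Y'=P^{-1}M'P^{-\rm T}$$
satisfy $AYA^{\rm T}\approx Y'$. Equivalently,
$$A_{uv}Y_{vv}\approx Y'_{uu}A_{uv}\qquad\text{for all }u,v.$$

Taking $v=u$, and using the lower bound on $|\pi_{\{u\}}|$, gives $Y'\approx Y$. Then $Y_{uu}$ approximately commutes with each $H_{ui}(A)$, and so with its scalar multiple $H_{ui}(\tilde A)$. By (6.11), $Y_{uu}\approx y_uI$ for some scalar $y_u$. Taking $v=u+1$ gives $y_{u+1}\approx y_u$. Adding at most $N$ such errors, we find that $Y\approx Y'\approx yI$ for a single scalar $y$.

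The normalization of $(M,M')$ and the choice of its sign imply that $y\ge(\varepsilon/N)^C$. Thus
$$M\approx y\Theta^{-2}\gamma\gamma^{\rm T},\qquad M'\approx y\Theta^2\gamma\gamma^{\rm T},$$
and both matrices are positive definite, with polynomially bounded inverses. It follows that
$$(M')^{-1/2}BM^{1/2}\approx hAh^{-1},\qquad h=(\gamma\gamma^{\rm T})^{-1/2}\gamma .$$
The blocks of $h$ are orthogonal and have a common determinant, so $\Gamma'=hAh^{-1}J$ belongs to $[\Gamma]$. Taking the antisymmetric part and its polar factor gives
$$\|\hat\Gamma-\Gamma'\|\le(N/\varepsilon)^C\delta.$$

Now choose $K$ large, then $C_0$ large enough for Theorem 4.3 to apply, and finally $C_1$ large. By (6.12), we can ensure that $\|\hat\Gamma-\Gamma'\|\le(\varepsilon/N)^2$.

*Step 4. Total variation.* The matrix $(I-\hat\Gamma\Gamma')/2$ intertwines $\Gamma'$ and $\hat\Gamma$, and is within $(\varepsilon/N)^2$ of the identity. Its polar factor is therefore a rotation $e^Z$, with $\|Z\|\le C(\varepsilon/N)^2$, that carries $\Gamma'$ to $\hat\Gamma$.

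The corresponding Gaussian unitary is generated by a quadratic Hamiltonian of norm at most $CN\|Z\|$. So the two state vectors are within $C\varepsilon^2/N$ of each other, up to a phase. Since $P_{\Gamma'}=P_\Gamma$, we obtain $d_{\rm TV}(P_{\hat\Gamma},P_\Gamma)\le C\varepsilon^2/N\le\varepsilon$.

The estimator uses at most $2^sN^2$ moments, at most $N^2$ searches in fixed dimension, and linear algebra on matrices of polynomial size. This gives the stated query and time bounds. ∎
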